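\documentclass[12pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\newcommand{\gfrak}{\mathfrak{g}}
\newcommand{\kfrak}{\mathfrak{k}}
\newcommand{\hfrak}{\mathfrak{h}}
\newcommand{\gfin}{\mathring{\mathfrak{g}}}
\newcommand{\tfin}{\mathring{\tau}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Rep}{\mathrm{R}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Bas}{\mathcal{B}}
\newcommand{\Lim}{\mathcal{L}}
\newcommand{\Proj}{\mathcal{P}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\comp}{\mathbb{C}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\Hom}{\mathrm{Hom}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

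\begin{document}

\begin{center}
{\LARGE\scshape Unitary $\kfrak$-structure of highest weight\\[3mm]
representations of Kac-Moody algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{8mm}
\hrule
\vspace{4mm}
{\small\noindent
We solve the unitary branching problem for highest weight representations of
indefinite Kac-Moody algebras under the maximal compact subgroup $K$. For every
symmetrizable algebra of indefinite type, the Hilbert space of each integrable
highest weight representation stays irreducible under $K$, and different Dynkin
labels give inequivalent representations. By a different method we prove
irreducibility for the basic representation of the untwisted simply-laced affine
algebras with Coxeter number at least $30$, which includes $E_9$. For affine
algebras the answer depends on the level: vacuum representations of high level
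are reducible. As applications, every non-zero $\kfrak$-subrepresentation of the
basic representation of $E_9$, or of any integrable highest weight representation
of $E_{10}$ or $E_{11}$, is dense, and $K(E_{10})$ has infinitely many faithful
irreducible unitary spinor representations.}
\vspace{4mm}
\hrule

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A split real Kac-Moody algebra $\gfrak$ has a maximal compact subalgebra
$\kfrak$, consisting of the fixed points of the Cartan-Chevalley involution. If
$\gfrak$ is finite dimensional, an irreducible representation of $\gfrak$ splits
into an orthogonal sum of irreducible representations of $\kfrak$. These
branching rules connect the bosons of a supergravity theory, which transform
under $\gfrak$, with the fermions, which transform under $\kfrak$. In two
dimensions $\gfrak$ is the affine algebra $E_9$ and the vector fields lie in its
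basic representation \cite{SW}. The indefinite algebras $E_{10}$ and $E_{11}$
are conjectured symmetries of M-theory \cite{DHN,West}. One therefore wants to
know how highest weight representations of infinite dimensional Kac-Moody
algebras decompose under $\kfrak$.

Here $\kfrak$ is not a Kac-Moody algebra. It has a presentation due to Berman
\cite{Berman}, and its known irreducible spinor representations are finite
dimensional and unfaithful \cite{HKL,KN,KNV,LK}. In the affine case a systematic
construction of finite dimensional representations is given in \cite{KKLN}.
Building on it, K\"onig \cite{Koenig} constructed, for simply-laced affine
algebras, a descending chain of $\kfrak$-subrepresentations $W_N$ of the basic
representation, with finite codimension and zero intersection. That work is the
closest to ours. It proposes arbitrary highest weights and hyperbolic algebras
as the next problems. Related finite dimensional quotients occur for a
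Lorentzian version of the involution of $E_{11}$ in \cite{BKS}.

All these results are algebraic. But an integrable highest weight
representation $\Rep(\lambda)$ also has a positive definite Hermitian form which
is invariant under $\kfrak$. Its completion $\Hil_\lambda$ is a unitary
representation of the maximal compact subgroup $K$. So $\Hil_\lambda$ does have a
decomposition into irreducible representations, possibly a continuous one, and
this is the analog of the classical branching rule. To our knowledge it has not
been determined for any non-trivial $\Rep(\lambda)$ of affine or indefinite type.
Our main result is that for all indefinite algebras, and for the basic
representation of $E_9$, no branching takes place. The definitions are in
Section~\ref{sec:setup}.

\begin{theorem}
\label{the:main}
Let $\gfrak$ be a split real Kac-Moody algebra with an indecomposable
symmetrizable Cartan matrix.
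\begin{enumerate}[label=\alph*.)]
\item Let $\gfrak$ be of indefinite type. For every dominant integral weight
$\lambda$ and every irreducible finite dimensional unitary
$\kfrak$-representation $S$, the representation $\Hil_\lambda\otimes S$ of $K$ is
irreducible. It determines the Dynkin labels of $\lambda$ and the equivalence
class of $S$. In particular, every $\Hil_\lambda$ is irreducible under $K$.
\item Let $\gfrak$ be of type $E_8^{(1)}=E_9$, of type $A_r^{(1)}$ with
$r\geq 29$, or of type $D_r^{(1)}$ with $r\geq 16$. Then $\Hil_\lambda$ is
irreducible under $K$ for every dominant integral weight $\lambda$ of level one.
\item Let $\gfrak$ be any untwisted simply-laced affine algebra and $h$ its
Coxeter number. For every integer $k>3h$, the representation $\Hil_{k\Lambda_0}$
is reducible under $K$.
\end{enumerate}
\end{theorem}

In part \textit{b}, the listed types are the untwisted simply-laced ones with
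$h\geq30$. The theorem shows that K\"onig's subrepresentations $W_N$ for $E_9$
are all dense, so that his projections are discontinuous. A related observation,
made for the adjoint representation in \cite{KNP}, is that the generators which
would split off a finite dimensional quotient of $K(E_9)$ are distributions. Part
\textit{a} also gives spinor representations of $K(E_{10})$ which are at once
faithful, unitary and irreducible. The problem of finding faithful spinor
representations is raised in \cite{KNV}.

The three parts have different proofs. For \textit{a} we let a real root tend to
infinity while the angle of the corresponding rotation tends to zero. The
rotations converge weakly to the exponential of a Cartan element, so the compact
group detects the weights. Passing to weak limits of group elements is the idea
of Olshanski's semigroup method \cite{Neretin}, and the directions which occur
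are the limit roots of \cite{DHR}. For an affine algebra this limit sees only the
level. For \textit{b} we use instead the relation $e(z)^2=0$ of the level one
representation \cite{FK,LP}. It forces a non-scalar intertwiner to map the highest
weight vector to a vector of infinite norm. For \textit{c} we construct an
intertwiner by integrating a pair of primary fields. It is a non-abelian relative
of imaginary multiplicative chaos \cite{JSW}.

The theorem settles the indefinite case completely, but not the affine case. In
particular, level one remains open for $h<30$.

\paragraph{Outline.}
Section~\ref{sec:setup} fixes the notation. Sections~\ref{sec:indef},
\ref{sec:basic} and \ref{sec:high} prove parts \textit{a}, \textit{b} and
\textit{c}, and can be read independently. Section~\ref{sec:appl} contains the
applications. Appendix~\ref{app:constants} evaluates the constants used in
Section~\ref{sec:basic}.

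\section{Highest weight representations and compact subgroup}
\label{sec:setup}

This section introduces the unitary representations of $K$ which we study. For
the standard facts we refer to \cite{Kac}.

\paragraph{Algebra.}
Let $e_i,f_i$ be the Chevalley generators of $\gfrak$, let $\alpha_i$ and
$\alpha_i^\vee$ be the simple roots and coroots, and let $\hfrak'$ be the real
span of the $\alpha_i^\vee$. The Cartan-Chevalley involution $\tau$ sends $e_i$
to $-f_i$ and $f_i$ to $-e_i$, and it is $-1$ on the Cartan subalgebra $\hfrak$.
Its fixed point algebra $\kfrak$ is generated by the elements $x_i=e_i-f_i$
\cite{Berman}.

\paragraph{Representations.}
For a dominant integral weight $\lambda$, let $\Rep(\lambda)$ be the irreducible
complex representation with highest weight vector $v_\lambda$. It has a positive
definite Hermitian form for which $e_i^*=f_i$ and the weight spaces are
orthogonal \cite[Theorem 11.7]{Kac}. Our Hermitian forms are antilinear in the
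first argument. We have
\begin{equation}
\Rep(\lambda)\subset\Hil_\lambda\subset\widehat\Rep(\lambda),
\end{equation}
where $\Hil_\lambda$ is the Hilbert space completion and $\widehat\Rep(\lambda)$
is the direct product of the weight spaces. The algebra $\gfrak$ acts on
$\widehat\Rep(\lambda)$. As a $\kfrak$-representation, $\Rep(\lambda)$ depends only
on the Dynkin labels $\lambda(\alpha_i^\vee)$.

\paragraph{Group.}
The maximal compact subgroup of the Kac-Moody group, and also its spin cover, is
generated by the one-parameter groups $\exp(tx_i)$. The relations between them
play no role here, so we let $K$ be their free product. Let $S$ be a finite
dimensional unitary $\kfrak$-representation. Each $x_i$ is skew-Hermitian and
locally finite on $\Rep(\lambda)\otimes S$. Hence $K$ acts on this space and, by
continuity, unitarily on $\Hil_\lambda\otimes S$. We write $\Hom_K$ for the space
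of bounded intertwiners. By Schur's lemma, a unitary representation is
irreducible if and only if its bounded self-intertwiners are scalar.

\begin{lemma}
\label{lem:cyclic}
Let $S,S'$ be finite dimensional unitary $\kfrak$-representations.
\begin{enumerate}[label=\alph*.)]
\item The subspace $v_\lambda\otimes S$ generates $\Rep(\lambda)\otimes S$ under
$\kfrak$.
\item Every $T\in\Hom_K(\Hil_\lambda\otimes S,\Hil_\mu\otimes S')$ restricts to a
$\kfrak$-homomorphism $\Rep(\lambda)\otimes S\to\widehat\Rep(\mu)\otimes S'$. In
particular, $T$ is determined by its values on $v_\lambda\otimes S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part \textit{a} follows by induction on the depth of the weight, because
\[
f_iv\otimes s=-x_i(v\otimes s)+e_iv\otimes s+v\otimes x_is .
\]
For \textit{b}, take $v\in\Rep(\lambda)\otimes S$ and $v'\in\Rep(\mu)\otimes S'$.
Differentiating $\langle v',T\exp(tx_i)v\rangle=\langle\exp(-tx_i)v',Tv\rangle$
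at $t=0$ gives $Tx_iv=x_iTv$, and the $x_i$ generate $\kfrak$.
\end{proof}

\section{Indefinite algebras}
\label{sec:indef}

In this section $\gfrak$ is of indefinite type and we prove
Theorem~\ref{the:main}\textit{a}. By \cite[Theorem 4.3]{Kac}, indefinite type has
the following consequence:
\begin{equation}
\label{eq:indef}
\parbox{0.82\textwidth}{A non-negative combination of simple roots which vanishes
on all simple coroots is zero. The same holds with roots and coroots exchanged.}
\end{equation}

\subsection{Limits of real roots}

Let $\Lim\subset\hfrak'$ be the set of all limits
$\eta=\lim_n\beta_n^\vee/N_n$, where the $\beta_n$ are pairwise distinct positive
real roots and the $N_n$ are positive numbers tending to infinity.

\begin{lemma}
\label{lem:span}
The set $\Lim$ spans $\hfrak'$.
\end{lemma}

\begin{proof}
There are infinitely many real roots. Dividing their coroots by the height and
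passing to a subsequence gives an element $\eta\in\Lim$ which is a non-zero
non-negative combination of simple coroots. By \eqref{eq:indef},
$\alpha_i(\eta)\neq0$ for some $i$. A simple reflection permutes all positive real
roots but one, so $\Lim$ is invariant under the Weyl group. Its span therefore
contains $\eta-s_i\eta=\alpha_i(\eta)\alpha_i^\vee$. If the span contains
$\alpha_i^\vee$ and $j$ is adjacent to $i$, then applying $s_j$ shows that it
contains $\alpha_j^\vee$. The Dynkin diagram is connected.
\end{proof}

For $\eta\in\hfrak'$ we write $e^{-\eta}$ for the operator which multiplies a
vector of weight $\nu$ by $e^{-\nu(\eta)}$.

\begin{proposition}
\label{prop:limit}
For every $\eta\in\Lim$ there is a sequence $k_n\in K$ which converges weakly to
$e^{-\eta}\otimes1$ on each of the spaces $\Hil_\lambda\otimes S$.
\end{proposition}

\begin{rem}
The proposition does not use that $\gfrak$ is indefinite. For an affine algebra,
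however, $\Lim$ lies in the center and the limits are scalars.
\end{rem}

\begin{proof}
Write $\eta=\lim\beta_n^\vee/N_n$ and $\beta_n=w_n\alpha_{i_n}$. The element
$\exp(\frac\pi2x_j)$ permutes the weight spaces as the reflection $s_j$ does, so
$w_n$ has a lift $\dot w_n\in K$. Put
\begin{equation}
k_n=\dot w_n\exp(t_nx_{i_n})\,\dot w_n^{-1},\qquad t_n=\sqrt{2/N_n}\,.
\end{equation}
On $S$ we have $\|k_n-1\|\leq t_n\max_i\|x_i\|_S\to0$.

Let $v,v'\in\Rep(\lambda)$ have weights $\nu,\nu'$. Only finitely many positive
roots $\beta$ satisfy $\nu+\beta\leq\lambda$ or $\nu'+\beta\leq\lambda$. So for
large $n$ the vectors $\dot w_n^{-1}v$ and $\dot w_n^{-1}v'$ are killed by
$e_{i_n}$, and the first has $\mathfrak{sl}_2$-weight $\nu(\beta_n^\vee)$. If
$u,u'$ are highest weight vectors in a unitary representation of $SU(2)$ and $u$
has weight $m$, then $\langle u',\exp(t(e-f))u\rangle=(\cos t)^m\langle
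u',u\rangle$. Therefore
\begin{equation}
\langle v',k_nv\rangle=(\cos t_n)^{\nu(\beta_n^\vee)}\langle v',v\rangle
\;\longrightarrow\;e^{-\nu(\eta)}\langle v',v\rangle .
\end{equation}
The $k_n$ are unitary, so $e^{-\eta}$ is a contraction and the convergence
extends to all vectors.
\end{proof}

\subsection{Irreducibility}

Theorem~\ref{the:main}\textit{a} is an immediate consequence of the following
description of all intertwiners.

\begin{theorem}
\label{the:hom}
Let $S,S'$ be finite dimensional unitary $\kfrak$-representations. If $\lambda$
and $\mu$ have different Dynkin labels, then
$\Hom_K(\Hil_\lambda\otimes S,\Hil_\mu\otimes S')=0$. Moreover,
\begin{equation}
\Hom_K(\Hil_\lambda\otimes S,\Hil_\lambda\otimes S')=1\otimes\Hom_\kfrak(S,S').
\end{equation}
\end{theorem}

\begin{proof}
Let $T:\Hil_\lambda\otimes S\to\Hil_\mu\otimes S'$ be a non-zero intertwiner. By
Proposition~\ref{prop:limit} it intertwines the operators $e^{-\eta}\otimes1$ for
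$\eta\in\Lim$. By Lemma~\ref{lem:span} it therefore preserves the weights with
respect to $\hfrak'$.

By Lemma~\ref{lem:cyclic}, $T$ does not vanish on $v_\lambda\otimes S$. So
$\lambda=\mu-\nu$ on $\hfrak'$ for a non-negative combination $\nu$ of simple
roots. The same argument for $T^*$ gives $\mu=\lambda-\nu'$ on $\hfrak'$. Then
$\nu+\nu'$ vanishes on $\hfrak'$, and \eqref{eq:indef} gives $\nu=\nu'=0$. This
proves the first claim.

Let $\mu=\lambda$. By \eqref{eq:indef} no other weight of $\Rep(\lambda)$ agrees
with $\lambda$ on $\hfrak'$. Hence $T(v_\lambda\otimes s)=v_\lambda\otimes T_0s$
for a linear map $T_0:S\to S'$. Apply $T$ to
$x_i(v_\lambda\otimes s)=v_\lambda\otimes x_is-f_iv_\lambda\otimes s$ and compare
the components of weight $\lambda$. This gives $T_0x_i=x_iT_0$. Now $T$ and
$1\otimes T_0$ are intertwiners which agree on $v_\lambda\otimes S$, so they are
equal.
\end{proof}

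\section{Basic representation of affine algebras}
\label{sec:basic}

In this section we prove Theorem~\ref{the:main}\textit{b}. Given an intertwiner,
we study the image $\xi$ of the highest weight vector.
Subsection~\ref{sub:relation} expresses the components of $\xi$ at low loop level
through components at a level higher by a factor of order $h$.
Subsections~\ref{sub:bounds} and \ref{sub:average} estimate the terms of this
relation. Subsection~\ref{sub:irred} shows that for $h\geq30$ the estimates are
incompatible with a finite norm, unless $\xi$ is a highest weight vector.

\subsection{Loop parametrization}
\label{sub:loop}

Let $\gfin$ be a complex simple simply-laced Lie algebra of rank $r$ and Coxeter
number $h$, with invariant form $(\cdot|\cdot)$ normalized by
$(\alpha|\alpha)=2$. Let $*$ be the antilinear anti-involution with $e_i^*=f_i$.
We fix an orthonormal basis $\Bas$ of $\gfin$ for the Hermitian form
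$\langle x,y\rangle=(x^*|y)$. The Casimir identity reads
\begin{equation}
\label{eq:casimir}
\sum_{z\in\Bas}\|[z,x]\|^2=2h\|x\|^2 .
\end{equation}
We write $\bar x=\tfin(x)$ for the Cartan-Chevalley involution of $\gfin$. It is
complex linear and unitary, and it commutes with $*$.

At level $k$ the loop generators satisfy
\begin{equation}
[x_p,y_q]=[x,y]_{p+q}+kp\,\delta_{p,-q}(x|y),\qquad (x_p)^*=x^*_{-p},
\end{equation}
where $x^*_p$ stands for $(x^*)_p$. Since $\tau(x_p)=\bar x_{-p}$, the
complexification of $\kfrak$ is spanned by
\begin{equation}
X_p(x)=x_{-p}+\bar x_p,\qquad p\geq0,\quad x\in\gfin .
\end{equation}

In the rest of this section $k=1$ and $h\geq30$. We write
$V=\Rep(\Lambda_0)=\bigoplus_{n\geq0}V_n$ for the decomposition by loop level,
$V_0=\comp\Omega$, and $V_{\leq E}=V_0\oplus\dots\oplus V_E$. The Sugawara formula
\cite[\S12.8]{Kac} states that for $v\in V_n$
\begin{equation}
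\label{eq:sugawara}
\sum_{l\geq0}\omega_l\sum_{x\in\Bas}\|x_lv\|^2=(h+1)\,n\,\|v\|^2,
\qquad \omega_0=\tfrac12,\quad\omega_l=1\ \text{ for }l\geq1 .
\end{equation}

All weights of level one are conjugate to $\Lambda_0$ by diagram automorphisms,
which permute the $x_i$. By Lemma~\ref{lem:cyclic}, Theorem~\ref{the:main}\textit{b}
therefore follows from the next statement, in which no continuity is assumed.

\begin{theorem}
\label{the:basic}
Let $T:V\to\widehat\Rep(\Lambda_0)$ be a $\kfrak$-homomorphism. If $\xi=T\Omega$
has finite norm, then $T$ is a scalar.
\end{theorem}

We fix such a $T$, write $\xi=\sum_n\xi_n$ with $\xi_n\in V_n$, and put
$a_n=\|\xi_n\|^2$. We have to show that $a_n=0$ for all $n\geq1$. For $p,q\geq1$
we define the \emph{amplitudes}
\begin{equation}
A^N_{p,q}(x,y)=\tfrac12\big(x_p\bar y_q+\bar y_qx_p\big)\xi_N\in V_{N-p-q},\qquad
\|A^N_{p,q}\|^2=\sum_{x,y\in\Bas}\|A^N_{p,q}(x,y)\|^2 .
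\end{equation}
Note that $\|A^N_{p,q}\|=\|A^N_{q,p}\|$.

\subsection{Relation between low and high loop level}
\label{sub:relation}

We call $e\in\gfin$ \emph{admissible} if it is the image of a root vector of norm
one under an automorphism commuting with $*$, and if $\bar e$ commutes with $e$
and $e^*$. We then write $f=e^*$ and $H=[e,f]$. The triples $(e,H,f)$ and
$(\bar e,\bar H,\bar f)$ span commuting, hence orthogonal, copies of
$\mathfrak{sl}_2$. Their loop generators commute as well.

Admissible vectors exist. Take the subalgebra $\mathfrak{sl}_4$ of an $A_3$
subdiagram, on which $\bar x=-x^T$. With $u_1=(1,i,0,0)^T/\sqrt2$ and
$u_2=(0,0,1,i)^T/\sqrt2$, the vectors $u_1,u_2$ and their complex conjugates form
an orthonormal basis of $\comp^4$. Therefore $e=u_1u_2^\dagger$ is admissible.

The square of the vertex operator of a root vanishes \cite{FK,LP}. So on $V$ we
have
\begin{equation}
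\label{eq:null}
\sum_{p\in\ints}e_pe_{m-p}=0,\qquad\sum_{p\in\ints}\bar e_p\bar e_{m-p}=0
\qquad\text{for all }m\in\ints .
\end{equation}

\begin{proposition}
\label{prop:relation}
Let $e$ be admissible and let $0\leq l\leq n<m_1<m_2$. Then
\begin{equation}
\label{eq:relation}
(m_2-m_1)\,e_l\xi_n=-\sum_{b=m_1}^{m_2-1}A^{n+2b}_{b+l,b}(H,e)
+Y^{m_2}_{n,l}(e)-Y^{m_1}_{n,l}(e),
\end{equation}
where
\begin{equation}
\label{eq:Y}
Y^m_{n,l}(e)=\sum_{a=1}^{n-l}e_{-a}\,A^{n+2m-2a}_{m+l,\,m-a}(f,e)
-\sum_{c=0}^{n-l}\bar e_{-c}\,A^{n+2m}_{m+l,\,m+c}(f,e).
\end{equation}
\end{proposition}

\begin{proof}
Let $m>n$. By \eqref{eq:null},
\[
\sum_{a=1}^{m-1}e_{-a}e_{a-m}=-2\sum_{c\geq0}e_{-m-c}e_c,\qquad
\sum_{a=1}^{m-1}\bar e_a\bar e_{m-a}=-2\sum_{c\geq0}\bar e_{-c}\bar e_{m+c}.
\]
The first identity shows that $\sum_{a=1}^{m-1}X_a(e)X_{m-a}(e)$ kills $\Omega$.
It lies in the enveloping algebra of $\kfrak_\comp$, so it also kills $\xi$.
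Expanding it and using both identities gives
\begin{equation}
\sum_{c\geq0}e_{-m-c}e_c\,\xi-\sum_{a=1}^{m-1}e_{-a}\bar e_{m-a}\,\xi
+\sum_{c\geq0}\bar e_{-c}\bar e_{m+c}\,\xi=0 .
\end{equation}
Apply $f_{m+l}$ and commute it past the first factor of each term, using
$[f_p,e_{-q}]=p\,\delta_{p,q}-H_{p-q}$ and $[f_p,\bar e_{-q}]=0$. Then take the
component in $V_{n-l}$. Terms which begin with $e_{-j}$ or $\bar e_{-j}$ for
$j>n-l$ drop out, and we obtain
\begin{equation}
(m+l)\,e_l\xi_n-\sum_{c\geq0}H_{l-c}e_c\xi_n
+\sum_{b=1}^{m-1}H_{b+l}\bar e_b\,\xi_{n+2b}-Y^m_{n,l}(e)=0 .
\end{equation}
The second term does not depend on $m$. Subtracting this equation for $m_1$ from
the one for $m_2$ gives \eqref{eq:relation}.
\end{proof}

\subsection{Bounds on the amplitudes}
\label{sub:bounds}

Applying \eqref{eq:sugawara} twice would bound the amplitudes with a loss of a
factor $(h+1)^2$. This loss can be avoided if the two currents remove almost the
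whole loop level. We treat one current first. Fix $E\geq1$. For $N>2E$ define
\begin{equation}
c_N:\gfin\otimes V_{\leq E}\to V_N,\qquad
x\otimes w\mapsto x_{j-N}\,w\quad\text{for }w\in V_j .
\end{equation}
Its adjoint is $c_N^*v=\sum_{z\in\Bas}\sum_{s\geq N-E}z\otimes z^*_sv$.

\begin{lemma}
\label{lem:one}
For $N>2E$ we have $\|c_N\|^2\leq N+h(2E+1)$.
\end{lemma}

\begin{proof}
Let $w\in V_j$ and $w'\in V_{j'}$ with $j,j'\leq E$. A loop generator of index
$N-j'>E$ kills $w$. Hence
\[
\langle x'_{j'-N}w',x_{j-N}w\rangle
=(N-j)\langle x',x\rangle\langle w',w\rangle+\langle w',[x'^*,x]_{j-j'}w\rangle .
\]
So $c_N^*c_N=N+C$ with an operator $C$ that does not depend on $N$. For
$N_0=2E+1$, equation \eqref{eq:sugawara} gives $\|c_{N_0}^*\|^2\leq(h+1)N_0$. Thus
$C\leq hN_0$.
\end{proof}

\begin{proposition}
\label{prop:two}
For $N>5E$ we have
\begin{equation}
\sum_{p,q\geq(N-E)/2}\|A^N_{p,q}\|^2\leq2\,G(N,E)\,a_N,
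\end{equation}
where
\begin{equation}
\label{eq:G}
G(N,E)=g\,\big(g+h(E+1)\big),\qquad g=\tfrac12(N+E)+h(2E+1).
\end{equation}
\end{proposition}

\begin{proof}
Only pairs with $p+q\leq N$ contribute. For these, $N-p-q\leq E$, and $p,q$ lie in
the set $P$ of integers between $(N-E)/2$ and $(N+E)/2$. This set has at most
$E+1$ elements. For $s\in P$ we have $s>2E$ and $N-s\in P$, so
$\|c_{N-s}\|^2\leq g$ by Lemma~\ref{lem:one}.

Let $\phi$ be a family of vectors $w^{xy}_{pq}\in V_{N-p-q}$, indexed by
$x,y\in\Bas$ and $p,q\in P$. Put $\|\phi\|^2=\sum\|w^{xy}_{pq}\|^2$ and
$v=\sum x_{-p}y_{-q}w^{xy}_{pq}$. We claim that
\begin{equation}
\label{eq:dual}
\|v\|^2\leq2G(N,E)\|\phi\|^2 .
\end{equation}
By duality, \eqref{eq:dual} gives
$\sum\|y^*_qx^*_p\xi_N\|^2\leq2G(N,E)a_N$. Such a sum does not depend on the
orthonormal bases, so this bounds each of the two orderings in $A^N_{p,q}$, and
the proposition follows.

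To prove \eqref{eq:dual}, let $z\in\Bas$, $s\in P$ and $w=w^{xy}_{pq}$. Since
$z^*_sw=0$ and $s-p\neq q$,
\[
z_s^*x_{-p}y_{-q}w=y_{-q}\,z^*_sx_{-p}w+x_{-p}\,z^*_sy_{-q}w
+[[z^*,x],y]_{s-p-q}\,w .
\]
The vectors $z^*_sx_{-p}w$ and $z^*_sy_{-q}w$ have loop level at most $E$.
Therefore $z_s^*v=c_{N-s}(\psi^1_{zs}+\psi^2_{zs}+\psi^3_{zs})$ with
\[
\psi^1_{zs}=\sum y\otimes z^*_sx_{-p}w^{xy}_{pq},\quad
\psi^2_{zs}=\sum x\otimes z^*_sy_{-q}w^{xy}_{pq},\quad
\psi^3_{zs}=\sum[[z^*,x],y]\otimes w^{xy}_{pq},
\]
where the sums run over $x,y,p,q$. Put $\|\psi^i\|^2=\sum_{z,s}\|\psi^i_{zs}\|^2$.
Then
\begin{equation}
\label{eq:vnorm}
\|v\|^2=\sum_{z,s}\Big\langle c_{N-s}\sum_{y,q}y\otimes w^{zy}_{sq},\;z_s^*v\Big\rangle
\leq g\,\|\phi\|\,\big(\|\psi^1\|+\|\psi^2\|+\|\psi^3\|\big).
\end{equation}

In $\psi^1_{zs}$ the terms with different $(y,q)$ are orthogonal. The formula for
$c^*_{N-q}$ gives
\[
\|\psi^1\|^2\leq\sum_{y,q}\Big\|c^*_{N-q}c_{N-q}\sum_{x,p}x\otimes w^{xy}_{pq}\Big\|^2
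\leq g^2\|\phi\|^2 .
\]
In the same way $\|\psi^2\|\leq g\|\phi\|$. For $\psi^3$ consider the operator
\[
x\otimes y\;\longmapsto\;\sum_{z\in\Bas}z\otimes[[z^*,x],y]
=-\sum_{z\in\Bas}[z,x]\otimes[z^*,y].
\]
Its norm is at most $2h$, by \eqref{eq:casimir} and the Cauchy-Schwarz
inequality. Terms of $\psi^3_{zs}$ with different $p+q$ are orthogonal. There are
at most $E+1$ pairs with a given sum $p+q$, and at most $E+1$ values of $s$. Hence
$\|\psi^3\|\leq2h(E+1)\|\phi\|$. Inserting the three bounds in \eqref{eq:vnorm}
gives \eqref{eq:dual}.
\end{proof}

We also need a bound for the first factors in \eqref{eq:Y}.

\begin{lemma}
\label{lem:soft}
Let $e$ be admissible, $j\leq E$, $v_a\in V_{j-a}$ and $v'_c\in V_{j-c}$. Then
\begin{equation}
\Big\|\sum_{a\geq1}e_{-a}v_a-\sum_{c\geq0}\bar e_{-c}v'_c\Big\|^2
\leq(3E+1)\Big(\sum_a\|v_a\|^2+\sum_c\|v'_c\|^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
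By duality it suffices to show that
$\sum_{a\geq1}e_{-a}f_a+\sum_{c\geq0}\bar e_{-c}\bar f_c\leq3E+1$ on $V_j$. The
Sugawara operator of the triple $(e,H,f)$ is given by
\[
3L_0'=e_0f_0-\tfrac12H_0+\tfrac14H_0^2
+\sum_{a\geq1}\big(e_{-a}f_a+f_{-a}e_a+\tfrac12H_{-a}H_a\big).
\]
Thus $\sum_{c\geq0}e_{-c}f_c\leq3L_0'+\frac14$. The same holds for the barred
triple and its operator $L_0''$. The two triples commute, so
$L_0'+L_0''\leq j$ on $V_j$ by positivity of the coset operator $L_0-L_0'-L_0''$
\cite{GKO}.
\end{proof}

\subsection{Average over admissible vectors}
\label{sub:average}

A factor of order $h$ is gained by using \eqref{eq:relation} for many admissible
vectors at once. Let $\Gamma$ be the compact group of automorphisms of $\gfin$
which commute with $*$ and $\tfin$. It contains $\tfin$ and preserves
admissibility. We fix one orbit of admissible vectors $e$ and write $\int$ for the
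invariant average over it.

Let $\gfin_\pm$ be the eigenspaces of $\tfin$. Their dimensions are $d_+=rh/2$ and
$d_-=d_++r$, so $d_-/d_+=(h+2)/h$. In our three cases they are
\begin{equation}
\begin{array}{c|cc}
\gfin&\gfin_+&\gfin_-\\\hline
A_r&\so(r+1)&S^2_0\,\comp^{r+1}\\
D_r&\so(r)\oplus\so(r)&\comp^r\otimes\comp^r\\
E_8&\so(16)&\mathbf{128}
\end{array}
\end{equation}
For $D_r$ the group $\Gamma$ contains an element exchanging the two factors. In
each case $\gfin_+$ and $\gfin_-$ are irreducible under $\Gamma$, and $\gfin_+$
occurs exactly once in $\gfin_+\otimes\gfin_+$ and exactly once in
$\gfin_-\otimes\gfin_-$. This follows from the standard tensor product rules for
orthogonal groups. By self-duality, for all signs $\epsilon,\epsilon'$ the Lie
bracket
\[
\beta_{\epsilon\epsilon'}:\gfin_\epsilon\otimes\gfin_{\epsilon'}\to
\gfin_{\epsilon\cdot\epsilon'}
\]
is then the only $\Gamma$-homomorphism between these spaces, up to a factor.

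The components $e_\pm=\frac12(e\pm\bar e)$ have squared norm $\frac12$. By Schur's
lemma, $\int|e\rangle\langle e|=D^{-1}$, where $D$ acts on $\gfin_\pm$ as $2d_\pm$.
To a continuous function $y$ on the orbit with values in a Hilbert space we assign
the linear map
\begin{equation}
(\Proj y)(x)=\int\langle e,Dx\rangle\,y(e),\qquad x\in\gfin .
\end{equation}
If $y$ is the restriction of a linear map, then $\Proj y$ is that map. Linear and
bilinear maps on $\gfin$ are given the Hilbert-Schmidt norm.

\begin{lemma}
\label{lem:average}
For every function $y$ as above and every bilinear map $A$ from $\gfin\times\gfin$
to a Hilbert space,
\begin{enumerate}[label=\alph*.)]
\item $\displaystyle\|\Proj y\|^2\leq2d_-\int\|y(e)\|^2$\quad and\quad
$\displaystyle\int\|A(f,e)\|^2\leq\frac{\|A\|^2}{2d_+}$,
\item $\|\Proj y\|^2\leq\gamma\|A\|^2$ for $y(e)=A(H,e)$, where
$\gamma=\dfrac{2h}{h^2-4}$.
\end{enumerate}
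\end{lemma}

\begin{proof}
The functions $e\mapsto\sqrt{2d_\pm}\,\langle x,e\rangle$, with $x$ running through
orthonormal bases of $\gfin_\pm$, are orthonormal. The first claim of \textit{a} is
Bessel's inequality. The second follows from
$\|A(f,e)\|^2\leq\sum_{x\in\Bas}\|A(x,e)\|^2$ and $D^{-1}\leq1/(2d_+)$.

In \textit{b} we have $\Proj y=A\circ\sigma$ for the $\Gamma$-homomorphism
\[
\sigma:\gfin\to\gfin\otimes\gfin,\qquad
\sigma(x)=\int\langle e,Dx\rangle\,H\otimes e .
\]
It suffices to show $\sigma^*\sigma\leq\gamma$. Since $\tfin\in\Gamma$, the map
$\sigma$ has four components
$\sigma_{\epsilon\epsilon'}:\gfin_{\epsilon\cdot\epsilon'}\to
\gfin_\epsilon\otimes\gfin_{\epsilon'}$, and each is a multiple of
$\beta_{\epsilon\epsilon'}^*$. With $H_\pm=\frac12(H\pm\bar H)$, admissibility gives
$[H_\epsilon,e_{\epsilon'}]=e_{\epsilon\cdot\epsilon'}$. Hence
$\beta_{\epsilon\epsilon'}\sigma_{\epsilon\epsilon'}=1$. Writing
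$\beta_{\epsilon\epsilon'}\beta^*_{\epsilon\epsilon'}=\kappa_{\epsilon\epsilon'}$ for
the scalar given by Schur's lemma, we get
$\sigma^*_{\epsilon\epsilon'}\sigma_{\epsilon\epsilon'}=1/\kappa_{\epsilon\epsilon'}$.

By \eqref{eq:casimir}, $\kappa_{++}+\kappa_{--}=2h$ and
$\kappa_{+-}=\kappa_{-+}=h$. Moreover $d_+\kappa_{--}=d_-\kappa_{+-}$, because both
sides are the squared norm of the form $([x,y]|z)$ on
$\gfin_+\times\gfin_-\times\gfin_-$. So $\kappa_{--}=h+2$ and $\kappa_{++}=h-2$.
Thus $\sigma^*\sigma$ equals $\frac1{h-2}+\frac1{h+2}=\gamma$ on $\gfin_+$ and
$\frac2h<\gamma$ on $\gfin_-$.
\end{proof}

\subsection{Irreducibility}
\label{sub:irred}

We now combine the estimates. For $E\geq1$ and $m\in\{hE,7hE\}$ define
non-negative numbers $M_E$ and $Z_{E,m}$ by
\begin{align}
M_E^2&=\frac{\gamma}{6hE}\sum_{2hE\leq N\leq(14h+1)E}G(N,E)\,a_N,
\label{eq:M}\\
Z_{E,m}^2&=\frac{2(h+2)(3E+1)}{h\,(6hE)^2}\sum_{|N-2m|\leq E}G(N,E)\,a_N .
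\label{eq:Z}
\end{align}

\begin{proposition}
\label{prop:recursion}
For every $E\geq1$,
\begin{equation}
\Big((h+1)\sum_{n\leq E}n\,a_n\Big)^{1/2}\leq M_E+Z_{E,hE}+Z_{E,7hE}.
\end{equation}
\end{proposition}

\begin{proof}
Take $m_1=hE$ and $m_2=7hE$ in \eqref{eq:relation}, divide by $6hE$ and apply
$\Proj$. This gives an identity between families $u=(u_{n,l})_{0\leq l\leq n\leq E}$
of linear maps $\gfin\to V$. We measure such families by
$\|u\|^2=\sum_{n,l}\omega_l\|u_{n,l}\|^2$. The left hand side is the family
$x\mapsto x_l\xi_n$. By \eqref{eq:sugawara} its squared norm is
$(h+1)\sum_{n\leq E}na_n$. It remains to bound the three terms on the right. All
loop levels $N$ which occur in them are at least $(2h-1)E>5E$.

By Lemma~\ref{lem:average}\textit{b} and the Cauchy-Schwarz inequality, the squared
norm of the first term is at most
\[
\frac{\gamma}{6hE}\sum_{n,l}\omega_l\sum_{b=m_1}^{m_2-1}\big\|A^{n+2b}_{b+l,b}\big\|^2 .
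\]
The triple $(N,p,q)=(n+2b,b+l,b)$ determines $(n,l,b)$. It satisfies
$p\geq q\geq(N-E)/2$ and $2hE\leq N\leq(14h+1)E$. Since $\omega_0=\frac12$ and
$\|A^N_{p,q}\|=\|A^N_{q,p}\|$, the weighted sum over $p\geq q$ is at most half of the
sum in Proposition~\ref{prop:two}. This gives the bound $M_E^2$.

For $Y^m$, Lemma~\ref{lem:soft} and Lemma~\ref{lem:average}\textit{a} give
\[
\sum_{n,l}\omega_l\|\Proj Y^m_{n,l}\|^2\leq\frac{d_-}{d_+}(3E+1)\sum_{n,l}
\Big(\sum_{a=1}^{n-l}\big\|A^{n+2m-2a}_{m+l,m-a}\big\|^2
+\sum_{c=0}^{n-l}\big\|A^{n+2m}_{m+l,m+c}\big\|^2\Big).
\]
No triple $(N,p,q)$ occurs twice here: we have $q<m$ in the first sum and $q\geq m$
in the second, and in each sum the triple determines the summation indices. All
triples satisfy $|N-2m|\leq E$ and $p,q\geq(N-n)/2\geq(N-E)/2$. After division by
$(6hE)^2$, Proposition~\ref{prop:two} gives the bound $Z_{E,m}^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:basic}]
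Appendix~\ref{app:constants} shows that for $h\geq30$ and sufficiently large $E_0$
\begin{equation}
\label{eq:constants}
\sum_{E\geq E_0}\frac{M_E^2}{E^2}\leq4.73^2\sum_{N\geq E_0}a_N,\qquad
\sum_{E\geq E_0}\frac{Z_{E,m}^2}{E^2}\leq0.28^2\sum_{N\geq E_0}a_N,
\end{equation}
for both choices $m=hE$ and $m=7hE$. We have $(4.73+2\cdot0.28)^2<28$. So
Proposition~\ref{prop:recursion} and Minkowski's inequality give
\[
(h+1)\sum_{E\geq E_0}\frac1{E^2}\sum_{n\leq E}na_n\leq28\sum_{N\geq E_0}a_N .
\]
Using $\sum_{E\geq j}E^{-2}\geq1/j$ and $h+1\geq31$, we obtain
\begin{equation}
31\sum_{n<E_0}\frac{n}{E_0}\,a_n+31\sum_{n\geq E_0}a_n\leq28\sum_{n\geq E_0}a_n .
\end{equation}
The sum on the right is finite. Hence $a_n=0$ for all $n\geq1$, which means that
$\xi\in\comp\Omega$. By Lemma~\ref{lem:cyclic}\textit{a}, $T$ is a scalar.
\end{proof}

\section{Affine algebras at high level}
\label{sec:high}

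This section proves Theorem~\ref{the:main}\textit{c}. We keep the notation for
$\gfin$ from Subsection~\ref{sub:loop}, but now $h$ is arbitrary and $k>3h$. Let
$V=\Rep(k\Lambda_0)$, with highest weight vector $\Omega$, completions
$\Hil\subset\widehat V$, and loop level operator $L_0$. The conformal weight
$\delta=h/(k+h)$ of the adjoint representation satisfies $4\delta<1$.

We use two standard facts on conformal blocks \cite{TK,TUY}. First, by propagation
of vacua, for distinct $z,w\in\comp^\times$ there is a unique bilinear map
$\Phi_{z,w}:\gfin\times\gfin\to\Hom(V,\widehat V)$ with
\begin{equation}
\label{eq:block}
\begin{split}
[c_n,\Phi_{z,w}(x,y)]&=z^n\Phi_{z,w}([c,x],y)+w^n\Phi_{z,w}(x,[c,y]),\\
\langle\Omega,\Phi_{z,w}(x,y)\Omega\rangle&=(x|y).
\end{split}
\end{equation}
These equations show that its matrix elements are Laurent polynomials in $z,w$.

Second, let $z\neq w$ and $z'\neq w'$ lie on the unit circle. The power series
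\[
F=\langle\Omega,\Phi_{z',w'}\,q^{L_0}\,\Phi_{z,w}\Omega\rangle\in(\gfin^{\otimes4})^*
\]
converges for $|q|<1$. It is a function of the cross ratio $\zeta$, holomorphic at
$\zeta=1$, and it solves the Knizhnik-Zamolodchikov equation
\begin{equation}
\label{eq:KZ}
\frac{dF}{d\zeta}=\frac1{k+h}\Big(\frac{C_{13}}{\zeta}+\frac{C_{12}+2h}{\zeta-1}\Big)F,
\qquad\zeta=\frac{(z'-qz)(w'-qw)}{(z'-qw)(w'-qz)} .
\end{equation}
Here the tensor factors belong to $z',w',z,w$ in this order, and $C_{ij}$ is the
action of $\sum_{x\in\Bas}x\otimes x^*$ in the factors $i,j$. It is self-adjoint
and at least $-2h$.

\begin{proposition}
\label{prop:high}
The operator
\begin{equation}
T=\int_{\pi/3}^{2\pi/3}T(e^{i\vartheta})\,d\vartheta,\qquad
T(z)=\sum_{x\in\Bas}\Phi_{z,1/z}\big(x,\tfin(x^*)\big),
\end{equation}
is a symmetric $\kfrak$-homomorphism $V\to\widehat V$ with image in $\Hil$. It is
not a scalar.
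\end{proposition}

\begin{proof}
By \eqref{eq:block}, the commutator with $X_n(c)$ acts on the two arguments of
$\Phi_{z,1/z}$ by $c'=z^{-n}c+z^n\bar c$ and by $\tfin(c')$. The tensor
$\sum x\otimes x^*$ is invariant, so $T(z)$ commutes with $\kfrak$. For
$|z|=|w|=1$ the adjoint of $\Phi_{z,w}(x^*,y^*)$ also satisfies \eqref{eq:block},
so it equals $\Phi_{z,w}(x,y)$. Hence $T(z)$ is symmetric for $|z|=1$.

Applying \eqref{eq:block} twice and using \eqref{eq:casimir} gives
\[
\sum_{c\in\Bas}\langle\Omega,c_1c^*_1\,T(e^{i\vartheta})\Omega\rangle
=2h\,(e^{i\vartheta}-e^{-i\vartheta})^2\,\mathrm{tr}\,\tfin=8hr\sin^2\vartheta .
\]
So $T\Omega$ has a non-zero component of loop level two, and $T$ is not a scalar.

Next we show $T\Omega\in\Hil$. Let $z=1/w=e^{i\vartheta}$ and
$z'=1/w'=e^{i\vartheta'}$ with $\vartheta,\vartheta'\in[\pi/3,2\pi/3]$, and let
$0\leq q<1$. Then
\[
\zeta=\frac{|z'-qz|^2}{|z'-q/z|^2},\qquad
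\tfrac14\sin^2(\vartheta-\vartheta')\leq\zeta\leq1 .
\]
On $0<\zeta\leq\frac12$, equation \eqref{eq:KZ} gives
$\frac{d}{d\zeta}\|F\|^2\geq-(4\delta/\zeta+\mathrm{const})\|F\|^2$. Therefore
$\|F\|\leq\mathrm{const}\cdot\zeta^{-2\delta}$ on $(0,1]$. It follows that
\[
\langle T\Omega,q^{L_0}T\Omega\rangle\leq\mathrm{const}
\iint|\sin(\vartheta-\vartheta')|^{-4\delta}\,d\vartheta\,d\vartheta'
\]
uniformly in $q$. The integral is finite because $4\delta<1$. Letting $q\to1$
gives $T\Omega\in\Hil$.

Finally, suppose $v\in V$ and $Tv\in\Hil$. The $\alpha_i$-strings of weight spaces
decompose $V$ into an orthogonal sum of finite dimensional $x_i$-stable subspaces.
A non-zero polynomial in $x_i$ kills $v$, and hence $Tv$. So only finitely many
eigenvalues of $x_i$ occur in $Tv$, and $Tx_iv=x_iTv$ lies in $\Hil$. By
Lemma~\ref{lem:cyclic}\textit{a}, $TV\subset\Hil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}\textit{c}]
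The operator $T$ is densely defined and symmetric, hence closable. It maps
eigenvectors of $x_i$ to eigenvectors with the same eigenvalue, so it commutes with
$K$ on $V$. Its closure $T_1$ then commutes with $K$, and so does the bounded
operator $T_1(1+T_1^*T_1)^{-1/2}$. This operator determines $T_1$, and it is not a
scalar because $T$ is not.
\end{proof}

\begin{rem}
The construction suggests that a vacuum representation of an affine algebra is
irreducible under $K$ whenever all non-trivial primary fields of its level have
conformal weight at least $\frac14$. This would include level one for all
simply-laced types. We have not proved it.
\end{rem}

\section{Applications to \texorpdfstring{$E_9$, $E_{10}$ and $E_{11}$}{E9, E10 and E11}}
\label{sec:appl}

We give three consequences of Theorem~\ref{the:main}. The first concerns all
algebraic subrepresentations, with no assumption on their codimension.

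\begin{corollary}
Under the hypotheses of Theorem~\ref{the:main}a or \ref{the:main}b, every non-zero
$\kfrak$-subrepresentation of $\Rep(\lambda)$ is dense in $\Hil_\lambda$. If
$\Rep(\lambda)$ is not the trivial representation, it has no non-zero finite
dimensional $\kfrak$-subrepresentation, and every non-zero $\kfrak$-homomorphism
from it to a finite dimensional representation is discontinuous.
\end{corollary}

\begin{proof}
The $x_i$ are locally finite, so a $\kfrak$-subrepresentation is $K$-invariant.
Its closure is therefore zero or $\Hil_\lambda$. A non-trivial $\Rep(\lambda)$ is
infinite dimensional. So a finite dimensional subspace is not dense, and the kernel
of a homomorphism to a finite dimensional representation is non-zero, hence dense.
\end{proof}

For $E_9$ this applies to the subrepresentations $W_N$ and projections $G_N$ of
\cite{Koenig}. There the quotients of the basic representation are matched with
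fermion bilinears. By the corollary, none of these quotients can be realized as an
orthogonal summand, even after completion.

\begin{corollary}
Let $\gfrak$ be of indefinite type with invertible Cartan matrix, for example
$E_{10}$ or $E_{11}$. The Hilbert space tensor product
$\Hil_{\lambda_1}\otimes\dots\otimes\Hil_{\lambda_n}$ decomposes under $K$ into the
irreducible representations $\Hil_\mu$, and the multiplicity of $\Hil_\mu$ is that of
$\Rep(\mu)$ in the $\gfrak$-representation
$\Rep(\lambda_1)\otimes\dots\otimes\Rep(\lambda_n)$.
\end{corollary}

\begin{proof}
The algebraic tensor product is an orthogonal direct sum of representations
$\Rep(\mu)$ \cite[\S10.7]{Kac}. Their completions are irreducible and, for different
$\mu$, inequivalent by Theorem~\ref{the:hom}.
\end{proof}

Finally let $\gfrak$ be simply-laced of indefinite type. By \cite{HKL} there is an
irreducible finite dimensional $\kfrak$-representation $S_{1/2}$ on which
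$x_i^2=-\frac14$. The operators $2x_i$ commute or anticommute and so generate a
finite group, which makes $S_{1/2}$ unitary. For $E_{10}$ one can take the Dirac
spinor of dimension $32$. A representation is called a spinor representation if
$\exp(2\pi x_i)=-1$ for all $i$.

\begin{corollary}
The representations $\Hil_\lambda\otimes S_{1/2}$, for non-zero Dynkin labels of
$\lambda$, are pairwise inequivalent irreducible unitary spinor representations of
$K$. The algebra $\kfrak$ acts faithfully on each $\Rep(\lambda)\otimes S_{1/2}$.
\end{corollary}

\begin{rem}
Faithfulness of these tensor products is elementary. The new statement is that they
are irreducible.
\end{rem}

\begin{proof}
The element $\exp(2\pi x_i)$ is $1$ on $\Rep(\lambda)$ and $-1$ on $S_{1/2}$.
Irreducibility and inequivalence follow from Theorem~\ref{the:main}\textit{a}.
Suppose that $x\in\kfrak$ acts as zero on the tensor product. Then it acts as a
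scalar on $\Rep(\lambda)$, so $[\hfrak,x]$ lies in the kernel of $\gfrak$ on
$\Rep(\lambda)$. This kernel is central \cite[Proposition 1.7]{Kac}, hence contained
in $\hfrak$. But $[\hfrak,x]$ lies in the sum of the root spaces. So
$[\hfrak,x]=0$ and $x\in\hfrak\cap\kfrak=0$.
\end{proof}

\appendix

\section{Evaluation of the constants}
\label{app:constants}

We prove \eqref{eq:constants}. Let $h\geq30$ and $E\geq600$, so that
$\frac1h+\frac4E\leq0.04$. In terms of $t=N/(hE)$, definition \eqref{eq:G} gives
\begin{align*}
G(N,E)&=\frac{h^2E^2}{4}\Big(t+4+\frac1h+\frac2E\Big)\Big(t+6+\frac1h+\frac4E\Big)
\leq\frac{h^2E^2}{4}\,t\,\varphi(t),\\
\varphi(t)&=t+10.08+\frac{24.41}{t}.
\end{align*}
The function $\varphi$ is convex. It is less than $26$ on $[1.96,14.04]$, and
\[
\int_2^{14.04}\varphi(t)\,dt<96.57+121.37+47.58<266 .
\]
For fixed $0<t_1<t_2$, the sum of $t\varphi(t)/E$ over all integers $E$ with
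$t_1\leq t\leq t_2$ is a Riemann sum. It converges to $\int_{t_1}^{t_2}\varphi(t)\,dt$
as $N\to\infty$.

By \eqref{eq:M}, the coefficient of $a_N$ in $\sum_{E\geq600}M_E^2/E^2$ is at most
\[
\frac{\gamma h}{24}\sum_{E:\;2\leq t\leq14+1/h}\frac{t\varphi(t)}{E}.
\]
Since $\gamma h=2h^2/(h^2-4)<2.01$, its limit is less than
$2.01\cdot266/24<22.3<4.73^2$.

By \eqref{eq:Z}, the coefficient of $a_N$ in $\sum_{E\geq600}Z_{E,m}^2/E^2$ is at most
\[
\frac{h+2}{72h}\sum_{E:\;|t-t_0|\leq1/h}\Big(3+\frac1E\Big)\frac{t\varphi(t)}{E},
\]
where $t_0=2$ for $m=hE$ and $t_0=14$ for $m=7hE$. Its limit is at most
\[
\frac{h+2}{24h}\cdot\frac2h\cdot26\leq\frac{32}{720}\cdot\frac{52}{30}<0.0771<0.28^2 .
\]
The sums over $E\geq E_0$ involve only loop levels $N\geq(2h-1)E_0$. Both limit
bounds are strict, so \eqref{eq:constants} holds once $E_0$ is large enough.

\end{document}
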